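\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}

\title{Nonsingular Gorenstein varieties of high dimension in codimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By the Pfaffian structure theorem, a nonsingular Gorenstein variety of codimension three and dimension at least seven is a complete intersection. We find the corresponding bound in codimension four for varieties whose equations have a common degree. In an arbitrary nonsingular ambient variety the bound is eleven, and the spinor tenfold inside a quadric shows that it is sharp. In projective space dimension ten suffices, which is one more than Hartshorne's conjecture predicts. For pure resolutions we also treat the remaining dimension: the conjecture holds for them if and only if every morphism from $\PP^{13}$ to the nonsingular quadric $Q^{14}$ is constant.
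\end{abstract}

\section{Introduction}

\subsection*{Complete intersections in low codimension}
We work over $\CC$. Hartshorne \cite{Har} conjectured that a nonsingular subvariety of projective space is a complete intersection when its dimension exceeds twice its codimension. Where a structure theorem for the equations is available, the conjecture can be read off from it. A nonsingular arithmetically Cohen--Macaulay variety of codimension two is a complete intersection from dimension four onwards. For arithmetically Gorenstein varieties of codimension three, the theorem of Buchsbaum and Eisenbud \cite{BE} gives the same conclusion from dimension seven onwards. These bounds do not depend on the degree, and $\PP^1\times\PP^2$ and $\Gr(2,5)$ show that they are sharp.

Neither argument needs the ambient space to be projective space, and it is useful to pose the codimension four problem in the same generality. Throughout, $Y$ is a nonsingular projective variety with an ample line bundle $\OO(1)$, and $X\subset Y$ is a nonsingular irreducible subvariety of codimension four and dimension $m$.

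\begin{definition}
A Gorenstein resolution of $X$ is an exact sequence on $Y$
\begin{multline}\label{res}
0\to\OO(-e)\to\bigoplus_{i=1}^n\OO(d_i-e)\to\bigoplus_{j=1}^{2n-2}\OO(-b_j)\\
\to\bigoplus_{i=1}^n\OO(-d_i)\to\OO\to\OO_X\to0,
\end{multline}
where $e>0$ and the list $(b_j)$ is symmetric under $b\mapsto e-b$. It is quasi-pure if $0<d_i<b_j$ for all $i,j$. It is equigenerated if moreover all $d_i$ have the same value $d$, and pure if in addition all $b_j$ equal $e/2$.
\end{definition}

We always have $n\ge4$, and $X$ is a complete intersection if $n=4$. The minimal resolution of an arithmetically Gorenstein variety in $\PP^{m+4}$ has the form \eqref{res}. It is equigenerated as soon as the ideal is generated in a single degree.

\subsection*{Earlier work in codimension four}
Reid's structure theorem \cite{Reid} describes \eqref{res} by a map to a singular variety of isotropic matrices, and it does not yield a bound on $m$. Bounds are known under further assumptions. For Gorenstein ideals in the linkage class of a complete intersection, Huneke and Ulrich \cite{HU} obtain the same bound as for Pfaffians. This covers ideals with six generators, by Chmiel, Guerrieri, Ni and Weyman \cite{CGNW}. In any codimension, Hartshorne's conjecture is known for varieties cut out by quadrics, by Ionescu and Russo \cite{IR}. There are also criteria which apply when the dimension is large compared with the number of equations \cite{Fal}, the degree \cite{BEL}, or the degrees of the equations \cite{ESS}.

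\subsection*{Our results}
In the following theorem, neither the number of equations nor their degree is bounded.

\begin{theorem}\label{main}
Suppose that $X\subset Y$ has a Gorenstein resolution with $n\ge5$.
\begin{enumerate}[\normalfont(i)]
\item If the resolution is quasi-pure, then $m\le11$.
\item If it is equigenerated, then $m\le10$. If moreover $Y$ is a projective space, then $m\le9$.
\item The bound $m\le10$ is sharp. The spinor tenfold $S\subset\PP^{15}$ lies in a nonsingular quadric $Q^{14}$, and has a pure Gorenstein resolution on it with $n=9$.
\end{enumerate}
\end{theorem}

Thus $S\subset Q^{14}$ continues the sequence $\PP^1\times\PP^2$, $\Gr(2,5)$ of extremal examples. Our second theorem characterises it.

\begin{theorem}\label{rigid}
Suppose that $X\subset Y$ has a pure Gorenstein resolution with $n\ge5$, and that $\Pic X$ is generated by $\OO_X(1)$. Assume that either $m=10$ or $Y=\PP^{13}$. Then there is a finite morphism $g\colon Y\to Q^{14}$ with $X=g^{-1}(S)$ as schemes.
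\end{theorem}

In codimension four, Hartshorne's conjecture concerns the range $m\ge9$.

\begin{corollary}\label{cor}
Consider nonsingular arithmetically Cohen--Macaulay varieties of codimension four in projective space.
\begin{enumerate}[\normalfont(i)]
\item Those of dimension at least $10$ whose ideal is generated in a single degree are complete intersections.
\item Hartshorne's conjecture holds for those with a pure resolution if and only if every morphism $\PP^{13}\to Q^{14}$ is constant.
\end{enumerate}
\end{corollary}

We do not settle the conjecture in dimension nine. A hyperplane section of $S$ is a ninefold with a pure resolution on $Q^{13}$, so a proof must distinguish $\PP^{13}$ from $Q^{13}$, and these have the same rational cohomology ring. We also leave open the case $m=11$ of Theorem \ref{main}(i), and the bound for resolutions which are not quasi-pure.

\subsection*{Lifting half-canonical curves}
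Ablett and Coughlan \cite{AC} construct deformations of half-canonical Gorenstein curves in $\PP^5$. They observe that a smoothing of the curve may fail to lift to varieties of higher dimension. Kapustka, Kapustka, Ranestad, Schenck, Stillman and Yuan \cite{KKRSSY} ask how large the dimension of a nonsingular lifting can be. A cubic section of the cone over $\Gr(2,5)$ is one of dimension six. We show in Proposition \ref{half} that only the complete intersection of four quadrics has a nonsingular lifting of dimension eight or more. This needs no purity assumption.

\subsection*{Outline of the proofs}
The sections are arranged by dimension. In \S\ref{sec8} we compute the Chern classes of the normal bundle from \eqref{res}. We combine the self-intersection formula with the hard Lefschetz theorem, as in Hartshorne's proof of Barth's theorem \cite{Har}. For $m\ge8$ the Chern classes are determined up to a single class $\pi\in H^6(X)$. The same section settles the equigenerated case with $e>3d$ by a vanishing argument.

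In \S\ref{sec9} we study the spinor tenfold, for which $\pi\ne0$, and prove Theorem \ref{rigid}. When $\pi=0$, the degrees in \eqref{res} have the same initial moments as those of a Koszul complex with complex degrees. In \S\ref{sec11} and \S\ref{sec12} we show that this contradicts inequalities between Schur polynomials.

Singular cohomology has rational coefficients. We write $F_k$ for the terms of \eqref{res}, starting from $F_0=\OO$, and $N$ for the normal bundle of $i\colon X\to Y$.

\section{Varieties of dimension at least 8}\label{sec8}

\subsection{The normal bundle}
Put $h=\frac e2c_1(\OO(1))$, and for $\theta\in H^{2k}(X)$ with $k\le m$ put $\langle\theta\rangle=\theta h^{m-k}/h^m$. Let $x_i=1-2d_i/e$, and write the numbers $1-2b_j/e$ as $\pm y_1,\dots,\pm y_{n-1}$ with $y_j\ge0$. In a quasi-pure resolution, $x_i>y_j$ for all $i,j$. Define
\[
P_k=1-\sum_{i=1}^nx_i^{2k}+\sum_{j=1}^{n-1}y_j^{2k}.
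\]

Dualising \eqref{res} shows that $\det N=\mathcal Ext^4(\OO_X,\OO)$ is a quotient of $\OO(e)$. Hence $\det N=\OO_X(e)$ and $c_1(N)=2h$. Let $a_1,\dots,a_4$ be the Chern roots of $N$, and define $T_k\in H^{4k}(X)$ by
\begin{equation}\label{T}
\prod_{i=1}^4\frac{\sinh(a_i/2)}{a_i/2}=\sum_{k\ge0}\frac{24\,T_k}{(2k+4)!}.
\end{equation}
By Grothendieck--Riemann--Roch, the direct image of this class under $i$ is
\[
\exp(h)\operatorname{ch}(\OO_X)=2\sum_kP_kh^{2k}/(2k)!.
\]
Therefore $P_0=P_1=0$ and $[X]=Dh^4$, where $D=P_2/12>0$. In particular $c_4(N)=Dh^4$. With $r_k=P_{k+2}/P_2$, the remaining terms give
\begin{equation}\label{RR}
i_*(T_k-r_kh^{2k})=0,\quad\text{and so}\quad\langle T_k\rangle=r_k\ \text{ for }2k\le m.
\end{equation}

Write $c_k=c_k(N)$. The elementary symmetric functions of the $a_i^2$ are
\[
\sigma_1=c_1^2-2c_2,\quad\sigma_2=c_2^2-2c_1c_3+2c_4,\quad\sigma_3=c_3^2-2c_2c_4,\quad\sigma_4=c_4^2,
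\]
and expanding \eqref{T} gives
\begin{gather*}
T_1=\tfrac54\sigma_1,\quad T_2=\tfrac7{24}(3\sigma_1^2+4\sigma_2),\quad T_3=\tfrac5{32}(3\sigma_1^3+12\sigma_1\sigma_2+16\sigma_3),\\
T_4=\tfrac{11}{256}(5\sigma_1^4+40\sigma_1^2\sigma_2+16\sigma_2^2+128\sigma_1\sigma_3+192\sigma_4).
\end{gather*}
Finally, set
\[
\rho=\tfrac25r_1,\qquad\gamma_2=2-\rho,\qquad\gamma_3=1-\rho+\rho^2-\tfrac3{14}r_2+\tfrac12D.
\]

\begin{lemma}\label{chern}
Let $m\ge8$. Then $c_2=\gamma_2h^2$ and $c_3=\gamma_3h^3+\pi$, where $h\cdot i_*\pi=0$. In particular $\langle\pi\rangle=0$ and $h^5\pi=0$. If $Y$ is a projective space, then $h^4\pi=0$. Consequently $\pi=0$ if $m\ge11$, or if $m=10$ and $Y=\PP^{14}$.
\end{lemma}
\begin{proof}
The map $i^*i_*$ is multiplication by $Dh^4$. Since $T_1-r_1h^2=-\frac52(c_2-\gamma_2h^2)$, equation \eqref{RR} shows that $h^4$ annihilates $c_2-\gamma_2h^2$. This class is then zero by hard Lefschetz. With $\pi=c_3-\gamma_3h^3$ we obtain
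\begin{equation}\label{sigma}
\sigma_1=2\rho h^2,\qquad\sigma_2=(\tfrac67r_2-3\rho^2)h^4-4h\pi.
\end{equation}
Thus $T_2-r_2h^4=-\frac{14}3h\pi$, and $h\cdot i_*\pi=0$. On a projective space this forces $i_*\pi=0$. The last assertion holds because $h^{m-6}$ is injective on $H^6(X)$.
\end{proof}

\begin{lemma}\label{phi}
Let $m\ge8$. Then
\begin{equation}\label{pi2}
\langle\pi^2\rangle=\tfrac25r_3-\tfrac97\rho r_2+3\rho^3-\gamma_3^2+2\gamma_2D,
\end{equation}
and the following number is zero:
\begin{multline*}
\Phi=\rho^4+5\rho^3-3\rho^2+2\rho-1+\tfrac12D^2+D(3-\rho-\rho^2)\\
+\tfrac3{14}r_2(2-8\rho-3\rho^2+D)+\tfrac25r_3(1+\rho)-\tfrac1{11}r_4.
\end{multline*}
\end{lemma}
\begin{proof}
By \eqref{sigma}, the equation $\langle T_3\rangle=r_3$ says that $\langle\sigma_3\rangle=\frac25r_3-\frac97\rho r_2+3\rho^3$. This is \eqref{pi2}. Substituting this value and \eqref{sigma} into $\langle T_4\rangle=r_4$ gives
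\[
\langle\pi^2\rangle=\tfrac1{11}r_4-2\rho^4+\tfrac{15}{14}\rho^2r_2-\tfrac9{196}r_2^2-\tfrac25\rho r_3-\tfrac34D^2.
\]
The difference of the two expressions for $\langle\pi^2\rangle$ is $\Phi$.
\end{proof}

\subsection{Half-canonical curves and pure resolutions}

\begin{proposition}\label{half}
Let $X\subset\PP^{m+4}$ be nonsingular, nondegenerate and arithmetically Gorenstein, with half-canonical curve sections. If $m\ge8$, then $X$ is a complete intersection of four quadrics.
\end{proposition}
\begin{proof}
Here $e=8$ and the $h$-vector is $(1,4,\delta-10,4,1)$, where $\delta=\deg X$. A general threefold section is a nonsingular Calabi--Yau threefold. By the classification of their Betti tables in \cite{SSY}, we have $14\le\delta\le20$, and $\delta=16$ occurs only for the complete intersection. Put $t=48/\delta$. The $h$-vector gives $D=3/(16t)$, $\rho=(1+t)/8$ and
\[
r_2=\tfrac{21}{256}(1+5t),\quad r_3=\tfrac{85}{4096}(1+21t),\quad r_4=\tfrac{341}{65536}(1+85t).
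\]
Hence
\[
65536\,t^2\Phi=(t-3)(16t^5+482t^4-4536t^3+12939t^2-11912t-384).
\]
For $\delta\ne16$ the denominator of $t$ does not divide $16$, so $t$ is a root of neither factor. Lemma \ref{phi} gives $\delta=16$.
\end{proof}

\begin{proposition}\label{pure}
Suppose that the resolution is pure, with $n\ge5$ and $m\ge8$. Then $n=9$, $e=3d$ and $d$ is even. With $H=c_1(\OO(d/2))$ we have $[X]=6H^4$ and
\[
c(N)=1+6H+14H^2+(\tfrac{89}6H^3+\pi)+6H^4,\qquad\pi^2H^{m-6}=-\tfrac1{36}H^m.
\]
\end{proposition}
\begin{proof}
All $y_j$ vanish, and $P_1=0$ shows that $u=x_i^2$ equals $1/n$. Thus $D=(1-u)/12$ and $r_k=1+u+\dots+u^k$, and substitution gives
\[
13860000\,\Phi=-(1-4u)(1-9u)(8959-19147u+3144u^2).
\]
Since $0<u\le\frac15$, we get $u=\frac19$. So $e=3d$, and $d$ is even because $b_j=3d/2$. Now $D=\frac2{27}$, $\gamma_2=\frac{14}9$, $\gamma_3=\frac{89}{162}$, and \eqref{pi2} gives $\langle\pi^2\rangle=-1/162^2$. It remains to put $h=3H$.
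\end{proof}

\subsection{Equations of low degree}
In the equigenerated case we write $W=N^*(d)$. This bundle is generated by the $n$ equations, and $\det W=\OO_X(4d-e)$. Bertram, Ein and Lazarsfeld \cite{BEL} characterise complete intersections in projective space by the extreme value $e=4d$. A Gorenstein resolution allows us to relax this to $e>3d$.

We use the vanishing theorems of Le Potier--Sommese \cite[Proposition 1.7]{EL} and Griffiths \cite[\S7.3]{Laz}. For a globally generated bundle $W$ of rank four and an ample line bundle $A$ on a nonsingular projective variety $\Sigma$, they state that
\begin{equation}\label{van}
\begin{aligned}
H^j(\Sigma,K_\Sigma\otimes\textstyle\bigwedge^2W\otimes A)&=0\quad\text{for }j>2,\\
H^j(\Sigma,K_\Sigma\otimes W\otimes\det W\otimes A)&=0\quad\text{for }j>0.
\end{aligned}
\end{equation}

\begin{proposition}\label{low}
Suppose that the resolution is equigenerated, with $e>3d$ and $m\ge8$. Then $n=4$.
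\end{proposition}
\begin{proof}
Suppose that $n\ge5$. The pairs $(x,[f])\in X\times\PP^{n-1}$ such that $f\in\CC^n$ maps to zero in $W_x$ form a $\PP^{n-5}$-bundle over $X$. Take a general point $[f]$ of its image in $\PP^{n-1}$, and a component $\Sigma\subset X$ of the fibre. Then $\Sigma$ is nonsingular, $\dim\Sigma\ge m-4\ge4$, and $f$ maps to zero in $H^0(\Sigma,W)$.

Consider the complex
\[
L=[F_4\to F_3\to F_2\to F_1](d)|_\Sigma
\]
in degrees $-3,\dots,0$. The homology sheaves of $F|_X$ are the vector bundles $\bigwedge^jN^*$. So the cohomology sheaf of $L$ in degree $-j$ is $(\bigwedge^{j+1}N^*)(d)|_\Sigma$. For $j=0$ this is $W$. For $j=1,2,3$, with $A=\OO(e-3d)$, it is the dual of
\[
\textstyle\bigwedge^2W\otimes A,\qquad W\otimes\det W\otimes A^2,\qquad\OO(e-d)
\]
respectively. In these three cases its $j$th cohomology group vanishes, by Serre duality, \eqref{van} and Kodaira vanishing. Hence $\mathbb H^0(L)\to H^0(\Sigma,W)$ is injective.

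On the other hand, $F_2(d)$, $F_3(d)$ and $F_4(d)$ are sums of negative line bundles, so they have no cohomology on $\Sigma$ in degrees at most three. Hence $\CC^n=H^0(\Sigma,F_1(d))\to\mathbb H^0(L)$ is also injective. The composite sends $f\ne0$ to zero, a contradiction.
\end{proof}

\section{Varieties of dimension 9 and 10}\label{sec9}

\subsection{The spinor tenfold}
We recall some standard facts, for which see \cite{Kuz,Man}. Let $V$ be a nondegenerate quadratic space of dimension ten. The spinor tenfold $S\subset\PP^{15}$ parametrises one family of isotropic five-dimensional subspaces of $V$. Its tautological bundle $U$ has $\det U^*=\OO_S(2)$. The ideal of $S$ is generated by quadrics $q_v$ depending linearly on $v\in V$, and these identify $N^*_{S/\PP^{15}}(2)$ with $V/U=U^*$. The quadric $q_v$ is nonsingular when $v$ is not isotropic. The coordinate ring $R$ of $S$ is Gorenstein, with $\omega_R=R(-8)$ and Betti numbers $1,10,16,16,10,1$.

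The next lemma proves Theorem \ref{main}(iii).

\begin{lemma}\label{spinor}
Let $v_0\in V$ be non-isotropic, and let $A$ be the coordinate ring of the quadric $Q^{14}$ defined by $q_{v_0}$. Then $R$ has a finite free resolution over $A$, with Betti table
\[
\begin{array}{c|ccccc}
&0&1&2&3&4\\\hline
0&1&-&-&-&-\\
1&-&9&16&9&-\\
2&-&-&-&-&1
\end{array}
\]
\end{lemma}
\begin{proof}
Shamash's construction \cite{Sha} turns the resolution $G$ of $R$ over the polynomial ring into an $A$-free resolution with terms $\bigoplus_{j\ge0}G_{k-2j}\otimes A$. These have rank at most $27$. So a high syzygy in the minimal resolution of $R$ over $A$ is a maximal Cohen--Macaulay module without free summands, with at most $27$ generators. Over a nonsingular quadric in $16$ variables, a nonzero maximal Cohen--Macaulay module without free summands needs at least $128$ generators \cite{BEH}. Thus the resolution is finite, and its length is four by the Auslander--Buchsbaum formula.

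As $\omega_A=A(-14)$, we have $\Ext^4_A(R,A)=R(6)$. So the minimal resolution is self-dual with last term $A(-6)$. The ideal is generated by nine quadrics. The middle term therefore has rank $16$. Its generators have degree at least three by minimality, and at most three by duality.
\end{proof}

\subsection{Recovering the quadric}
For the rest of this section we assume the hypotheses of Theorem \ref{rigid}, and use the notation of Proposition \ref{pure}. In both cases of the theorem, Lemma \ref{chern} gives $H^{m-5}\pi=0$. The bundle $W=N^*(d)$ has
\[
c(W)=1+2H+2H^2+(\tfrac76H^3-\pi)+(\tfrac13H^4-2H\pi).
\]
Define its Segre classes by $\sum s_j=c(W^*)^{-1}$. Then
\begin{equation}\label{segre}
s_j=c_j(W)\ \text{ for }j\le4,\qquad s_5=0,\qquad s_3s_4H^{m-7}=\tfrac13H^m.
\end{equation}

By \eqref{res} and Kodaira vanishing, the nine equations form a basis of $H^0(\mathcal I_X(d))$. Let $V_9$ be the dual space. The equations define a morphism from the blowup of $Y$ along $X$ to the space $\PP^8$ of lines in $V_9$. Let $Z$ be its image, which spans $\PP^8$. Let $E$ be the exceptional divisor and $\xi=2H-E$ the pullback of a hyperplane. The fibre of $E$ over $x\in X$ maps onto the linear space $\Lambda_x\cong\PP^3$ given by $W_x^*\subset V_9$.

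We have $\xi^{j+1}=2H\xi^j-E\xi^j$, and $E\xi^j$ pushes forward to $i_*s_{j-3}$. It follows that the numbers $\xi^jH^{m+4-j}/H^{m+4}$ for $j=0,\dots,8$ are
\[
1,\ 2,\ 4,\ 8,\ 10,\ 8,\ 4,\ 1,\ 0.
\]
So $Z$ is a hypersurface. Since $s_4H^{m-4}>0$, the divisor $E$ maps onto $Z$.

\begin{lemma}\label{two}
\begin{enumerate}[\normalfont(i)]
\item No hyperplane contains $\Lambda_x$ for all $x$ in a divisor of $X$.
\item No point lies on $\Lambda_x$ for all $x$ in a subvariety of $X$ of codimension at most two.
\end{enumerate}
\end{lemma}
\begin{proof}
A divisor on $X$ has class $\lambda H$ with $\lambda>0$. A hyperplane as in (i) would make $\xi-\lambda H$ effective on $E$. But $\xi$ and $H$ are nef, whereas on $E$ we have
\[
(\xi-\lambda H)\xi^7H^{m-5}=(s_5-\lambda Hs_4)H^{m-5}<0.
\]
A point as in (ii) would give a nowhere vanishing section of $W^*$ on a subvariety $\Gamma$ of codimension $j\le2$. But $H^{m-5}\pi=0$ implies that $c_4(W)H^{m-4-j}\Gamma=\frac13H^{m-j}\Gamma>0$.
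\end{proof}

We use a theorem of B.~Segre \cite{Seg}; see also \cite{Rog}. An irreducible projective variety of dimension $k\ge2$ with a family of lines of dimension at least $2k-3$ is a linear space, a quadric, or a scroll. Here a scroll is a variety swept out by a one-parameter family of linear spaces $\PP^{k-1}$.

\begin{proposition}\label{quadric}
The hypersurface $Z$ is a nonsingular quadric. For general $z\in Z$, the spaces $\Lambda_x$ through $z$ sweep out the tangent hyperplane section at $z$.
\end{proposition}
\begin{proof}
For general $z$, the set $X_z=\{x:z\in\Lambda_x\}$ has pure dimension $m-4$ and class $s_4/\deg Z$. By \eqref{segre}, $s_3$ has positive degree on some component of $X_z$. The corresponding spaces $\Lambda_x$ therefore sweep out a cone $C_z$ with vertex $z$ and dimension at least six. Its dimension is exactly six, as it lies in the tangent hyperplane section. So $Z$ has an $11$-dimensional family of lines, and is a quadric or a scroll.

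Suppose that $Z$ is a scroll. Its second fundamental form at $z$ is nonzero and vanishes on a hyperplane, so it is a product of linear forms. It also vanishes on every line of $Z$ through $z$. Hence $C_z$ is a $\PP^6$, and at most two such subspaces of $Z$ pass through $z$. Consider the triples $(x,z,\Pi)$ with $z\in\Lambda_x\subset\Pi\subset Z$ and $\Pi\cong\PP^6$. They have a component of dimension at least $m+3$ dominating $Z$. On this component $\Pi$ moves in a one-parameter family, and the pairs $(x,\Pi)$ have dimension at least $m$. Some $\Pi$ then contradicts Lemma \ref{two}(i).

So $Z$ is a quadric of rank $\nu\ge5$. Suppose that $5\le\nu\le7$. Each $\Lambda_x$ meets the vertex $\PP^{8-\nu}$ in dimension at least $3-\lfloor\nu/2\rfloor$. Some point of the vertex thus lies on $\Lambda_x$ for all $x$ in a set of dimension at least $m-5+\lceil\nu/2\rceil\ge m-2$. This contradicts Lemma \ref{two}(ii).

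Suppose that $\nu=8$. Then $Z$ has two families of spaces $\PP^4$, each parametrised by a six-dimensional quadric, and any $\PP^3\subset Z$ lies in at most one member of each family. Every $\Lambda_x$ lies in a member of one of the families. Since $X$ is irreducible, one family serves for all $x$. By Zariski's main theorem we get a morphism $X\to Q^6$. It is constant, as $X$ has Picard rank one and $m>6$. Then $Z\subset\PP^4$, which is absurd.

Thus $\nu=9$. The tangent hyperplane section is irreducible, so it equals $C_z$.
\end{proof}

\subsection{Recovering the morphism}

\begin{proof}[Proof of Theorem \ref{rigid}]
Give $V_9$ the quadratic form defining $Z$, and let $V=V_9\oplus\CC v_0$ be an orthogonal sum with $v_0$ non-isotropic. Each isotropic four-dimensional subspace of $V_9$ lies in a unique member of $S$. This defines a morphism $\gamma\colon X\to S$ with $W^*\subset\gamma^*U$ and trivial quotient. Hence $\gamma^*\OO_S(2)=\det W=\OO_X(d)$, and so $\gamma^*\OO_S(1)=\OO_X(d/2)$.

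By \eqref{res} and Kodaira vanishing, $H^1(\mathcal I_X(d/2))=0$. So the sixteen coordinates of $\gamma$ extend to sections $g=(g_0,\dots,g_{15})$ of $\OO_Y(d/2)$. Their common zero locus $B$ is disjoint from $X$. Since $[X]=6H^4$, we have $\dim B\le3$. Define
\[
\psi\colon V\to H^0(\mathcal I_X(d))=V_9^*,\qquad v\mapsto q_v(g).
\]
This map is compatible with the map $\gamma^*(V/U)\to W$ of twisted conormal bundles induced by $g$. So its transpose $\psi^t\colon V_9\to V$ sends $W_x^*$ into $U_{\gamma(x)}$, an isotropic space containing $W_x^*$.

Let $z\in V_9$ be a general isotropic vector. Then $\psi^t(z)$ is isotropic, and by Proposition \ref{quadric} it is orthogonal to $z^\perp\subset V_9$. It therefore lies in the span of $z$ and $v_0$, and being isotropic it is a multiple of $z$. As $Z$ is irreducible and spans $\PP^8$, it follows that $\psi^t$ is a scalar multiple of the inclusion $V_9\subset V$.

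Suppose that $\psi=0$. Then $g$ maps $Y\setminus B$ into $S$, so $c_3(W)=c_3(\gamma^*U^*)$ extends to $Y\setminus B$. Since $\dim B\le3$, it extends to $Y$. Hence $\pi=i^*\pi'$ for some $\pi'\in H^6(Y)$, and $Dh^5\pi'=h\cdot i_*\pi=0$. Hard Lefschetz on $Y$ gives $\pi'=0$, contradicting $\pi^2\ne0$.

So $\psi$ is surjective with kernel $\CC v_0$. Thus the sections $q_v(g)$ generate $\mathcal I_X(d)$. This shows that $B\subset X$, so $B$ is empty. Since $q_{v_0}(g)=0$, the morphism $g$ maps $Y$ to $Q^{14}$, and $g^{-1}(S)=X$. It is finite because $\OO_Y(d/2)$ is ample.
\end{proof}

\section{Varieties of dimension at least 11}\label{sec11}
This section applies whenever $m\ge10$ and $\pi=0$, so it also covers tenfolds in $\PP^{14}$.

\subsection{Comparison with a Koszul complex}
Suppose that $m\ge8$ and $\pi=0$. Then $c(N)=\prod_{i=1}^4(1+\alpha_ih)$ for complex numbers $\alpha_i$ with sum $2$ and product $D$. Put $x_i'=1-\alpha_i$ for $1\le i\le4$, and $y_j'=1-\alpha_j-\alpha_4$ for $1\le j\le3$. By \eqref{sigma},
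\begin{equation}\label{sum}
\sum x_i'^2=\sum\alpha_i^2=\tfrac45r_1.
\end{equation}

\begin{lemma}\label{pade}
For any number $u$, we have a congruence of power series
\[
\frac{\prod_{j=1}^{n-1}(1+(u-y_j^2)z)}{\prod_{i=1}^n(1-(x_i^2-u)z)}\equiv
\frac{\prod_{j=1}^3(1+(u-y_j'^2)z)}{\prod_{i=1}^4(1-(x_i'^2-u)z)}\pmod{z^{\lfloor m/2\rfloor+3}}.
\]
\end{lemma}
\begin{proof}
Multiplying out gives
\[
\prod_{i=1}^42\sinh(\alpha_it/2)=2\cosh t-2\sum_{i=1}^4\cosh(x_i't)+2\sum_{j=1}^3\cosh(y_j't).
\]
By \eqref{T} and \eqref{RR}, the coefficient of $t^{2k}$ on the left is $2P_k/(2k)!$ for $2k\le m+4$. Hence
\[
\sum\varphi(x_i^2)-\sum\varphi(y_j^2)=\sum\varphi(x_i'^2)-\sum\varphi(y_j'^2)
\]
for every polynomial $\varphi$ of degree at most $\lfloor m/2\rfloor+2$. Taking $\varphi(w)=(w-u)^k$ shows that the logarithms of the two series are congruent.
\end{proof}

\subsection{An inequality for Schur polynomials}
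We now write $s_\lambda$, $e_k$ and $p_k$ for the Schur polynomials, elementary symmetric polynomials and power sums; see \cite{Mac} for their basic properties. We need a theorem of Sra \cite{Sra}. If $\lambda$ dominates $\mu$, then for nonnegative real $v=(v_1,\dots,v_l)$,
\[
\frac{s_\lambda(v)}{s_\lambda(1,\dots,1)}\ge\frac{s_\mu(v)}{s_\mu(1,\dots,1)}.
\]
By the hook content formula, in $l\ge3$ variables this gives
\begin{equation}\label{sra}
s_{542}\ge\frac{15}7\cdot\frac{l+4}l\,s_{443},\qquad s_{543}\ge\frac{32}7\cdot\frac{l+4}{l+1}\,s_{444}.
\end{equation}

\begin{lemma}\label{schur}
For positive real numbers $v_1,\dots,v_l$ with $l\ge4$,
\[
\frac{s_{4441}}{s_{444}}<\frac47\Bigl(p_1-\frac{p_2}{p_1}\Bigr).
\]
\end{lemma}
\begin{proof}
Let $\Delta=\sum v_j^2\,\partial/\partial v_j$. Applying $\Delta$ to the expression for $s_\lambda$ as a quotient of alternants gives $\Delta s_\lambda=\sum_i(\lambda_i+1-i)s_{\lambda+\epsilon_i}$. The sum runs over the rows $i$ to which a box can be added. Thus $\Delta s_{444}=4s_{544}-3s_{4441}$, while Pieri's rule gives $p_1s_{444}=s_{544}+s_{4441}$. Therefore
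\[
7s_{4441}=4p_1s_{444}-\Delta s_{444}.
\]
It suffices to prove that $p_1\,\partial s_{444}/\partial v_j>4s_{444}$ for each $j$.

Let $G_k$ be the Schur polynomial $s_{44k}$ in the variables other than $v_j$, and let $p'$ be the sum of these variables. Then $s_{444}=\sum_{k=0}^4G_kv_j^{4-k}$, and
\[
p_1\frac{\partial s_{444}}{\partial v_j}-4s_{444}=\sum_{k=0}^3\bigl((4-k)p'G_k-(k+1)G_{k+1}\bigr)v_j^{3-k}.
\]
Pieri's rule gives $p'G_k\ge G_{k+1}+s_{54k}$, so the terms with $k=0,1$ are positive. With \eqref{sra} it gives $p'G_2\ge\frac{22}7G_3$ and $p'G_3\ge\frac{39}7G_4$, so the other two are positive as well.
\end{proof}

\subsection{Equigenerated resolutions}
Together with Lemma \ref{chern}, the next proposition proves Theorem \ref{main}(ii).

\begin{proposition}
Suppose that the resolution is equigenerated, with $m\ge10$ and $\pi=0$. Then $n=4$.
\end{proposition}
\begin{proof}
Suppose that $n\ge5$. By Proposition \ref{low} we have $e\le3d$, so the common value $u$ of the $x_i^2$ satisfies $0<u\le\frac19$. Put $v_j=u-y_j^2$, so that $0<v_j\le u$. All symmetric polynomials below are evaluated at $v_1,\dots,v_{n-1}$.

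The left side of Lemma \ref{pade} is $\sum e_kz^k$. Write the denominator on the right as $1-A_1z+A_2z^2-A_3z^3+A_4z^4$. The congruence holds modulo $z^8$, so
\[
e_k=A_1e_{k-1}-A_2e_{k-2}+A_3e_{k-3}-A_4e_{k-4}\qquad(4\le k\le7).
\]
By the dual Jacobi--Trudi formula, the matrix $(e_{k-i})$ of this system has determinant $s_{444}>0$, and Cramer's rule gives $A_1=s_{4441}/s_{444}$. On the other hand, $A_1=\frac45r_1-4u$ by \eqref{sum}. With $q=p_2/p_1^2$, Lemma \ref{schur} now gives
\begin{equation}\label{ineq}
\tfrac15r_1-u<\tfrac17p_1(1-q).
\end{equation}

The equation $P_1=0$ says that $p_1=1-u$. Since $p_2\le up_1$, it follows that $q\le u/(1-u)\le\frac18$. We also have
\[
P_2=p_1^2+p_2,\qquad P_3=(1+2u)p_1^2+3up_2-p_3\ge p_1^2+2uP_2,
\]
because $p_3\le up_2$. So $r_1\ge2u+1/(1+q)$, and \eqref{ineq} yields
\[
\frac1{5(1+q)}<\frac{3u}5+\frac{(1-u)(1-q)}7\le\frac1{15}+\frac{8(1-q)}{63}.
\]
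The last step holds because the middle expression increases with $u$. Clearing denominators gives $(1-8q)(2-5q)<0$, which contradicts $q\le\frac18$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $m\ge6$, the theorem of Barth and Larsen (see \cite{Har}) shows that $\Pic X$ is generated by $\OO_X(1)$. An arithmetically Cohen--Macaulay $X$ is then arithmetically Gorenstein. So (i) follows from Theorem \ref{main}(ii).

By (i), a counterexample to the conjecture with a pure resolution has $m=9$, and Theorem \ref{rigid} provides a finite morphism $\PP^{13}\to Q^{14}$. Conversely, let $g\colon\PP^{13}\to Q^{14}$ be nonconstant, and hence finite. Compose it with a general automorphism of the quadric. Then $X=g^{-1}(S)$ is nonsingular of codimension four by Kleiman's transversality theorem, and it is nonempty since $[S]=6H^4$. As the codimension is preserved, the graded resolution of Lemma \ref{spinor} remains exact after pullback, and it remains minimal. So $X$ is an arithmetically Gorenstein, and hence connected, ninefold with a pure resolution. Its ideal has nine minimal generators, so it is not a complete intersection.
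\end{proof}

\section{Varieties of dimension at least 12}\label{sec12}
In dimension twelve, Lemma \ref{pade} supplies one more coefficient. This lets us treat equations of different degrees, and proves Theorem \ref{main}(i).

\begin{proposition}
Suppose that the resolution is quasi-pure and $m\ge12$. Then $n=4$.
\end{proposition}
\begin{proof}
Lemma \ref{chern} gives $\pi=0$. Choose $u$ such that all the numbers $w_i=x_i^2-u$ and $v_j=u-y_j^2$ are positive. Write the left side of Lemma \ref{pade} as $\sum\beta_kz^k$, and the denominator on the right as $\sum_{i=0}^4(-1)^iA_iz^i$, with $A_0=1$. The congruence holds modulo $z^9$, so
\[
\sum_{i=0}^4(-1)^iA_i\beta_{k-i}=0\qquad(4\le k\le8).
\]
Thus the $5\times5$ matrix $(\beta_{k-i})$ is singular. By the Jacobi--Trudi formula, its determinant is the supersymmetric Schur polynomial of $\lambda=(4,4,4,4,4)$, which expands as
\[
\sum_{\mu\subset\lambda}s_\mu(w)\,s_{\lambda'/\mu'}(v);
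\]
see \cite[Chapter I]{Mac}. Every term is nonnegative, so the term $s_\lambda(w_1,\dots,w_n)$ vanishes. Since $\lambda$ has five rows and the $w_i$ are positive, this forces $n\le4$.
\end{proof}

\end{document}
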